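\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_{\mathrm{f}}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{The basis problem for modular forms on orthogonal groups}
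\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every cusp form of weight at least $12$ and arbitrary level on $\Or(2,n)$, $n\le 5$, is a linear combination of higher pullbacks of one function, the Borcherds form $\Phi_{12}$. For arbitrary $n$, one form of singular weight generates in the same way all cusp forms of weight at least $\max(12,2n+4)$. We also show that the higher pullbacks of $\Phi_{12}$ define a functorial correspondence between $\Or(2,n)$ and the compact group $\Or(26-n)$, under which standard $L$-functions change by shifts of $L(s,\Delta)$.
\end{abstract}

\maketitle

\section{Introduction}

The classical basis problem asks whether modular forms are linear combinations of theta series. For Siegel modular forms of level one and large weight it was solved by B\"ocherer \cite{Boe}. Theta series with harmonic coefficients are Taylor coefficients of singular Siegel modular forms of higher degree. In this form the question makes sense for the groups $\Or(2,n)$, where additive theta lifts account for only a small part of the cusp forms. The purpose of this note is to answer it.

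The appropriate Taylor coefficients are the \emph{higher pullbacks} $P_N$ of Williams \cite{W}. They send a form of weight $k$ to forms of weight $k+N$ on a special cycle. The best known singular form is the Borcherds form $\Phi_{12}$ on $\II_{2,26}$ \cite{B}. Its leading Taylor coefficients, the quasi-pullbacks, are a basic tool in the study of moduli of K3 surfaces (\cite{BKPS}, \cite{GHS}). They are very special modular forms, since their zeros lie on Heegner divisors. Once all Taylor coefficients and all rational embeddings are allowed, we obtain everything:

\begin{thmA}
Let $\Phi\neq0$ be a modular form of singular weight $k$ and character $\det$ on $\II_{2,2k+2}$. Let $L$ be a lattice of signature $(2,n)$ with $1\le n<k/2$, and let $N\ge0$. Then every cusp form of weight $k+N$ for a congruence subgroup of $\Or^+(L)$ is a linear combination of $N^{\text{th}}$ pullbacks of $\Phi$ along isometric embeddings $L\to\II_{2,2k+2}\otimes\Q$.

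In particular, for $n\le5$ the higher pullbacks of $\Phi_{12}$ span all cusp forms of all levels and all weights $\ge12$.
\end{thmA}

The range $n\le5$ includes modular curves, Shimura curves over $\Q$, Hilbert modular surfaces, and the Siegel, paramodular and Hermitian modular varieties of degree two. Singular forms of larger weight have been constructed by M\"uller and Scheithauer \cite{MS}, and with these the theorem applies to every $n$ (Corollary \ref{alln}).

Our second result, Theorem \ref{hecke}, says that $\Phi_{12}$ behaves like a theta kernel. Its higher pullbacks match Hecke eigenforms $\pi_1$ on $\Or(2,n)$ with eigenforms $\pi_2$ on the compact group $\Or(26-n)$. For $n\ge12$, and up to finitely many Euler factors,
$$L(s,\pi_1)=L(s,\pi_2)\prod_{i=1}^{n-12}L\Big(s+\frac{n-11}{2}-i,\Delta\Big).$$
For $n\le12$ there is a similar formula with $\pi_1$ and $\pi_2$ exchanged. The correspondence shows that the spanning theorem for $\Phi_{12}$ is false when $n\ge13$. We do not settle the cases $6\le n\le12$.

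There are several related results in the literature. Ikeda \cite{I} used restrictions of Ikeda lifts as kernels for the Miyawaki lift, and Kim and Yamauchi \cite{KY} constructed a lift of this kind to $\mathrm{GSpin}(2,10)$. Theorem \ref{hecke} is an analogue in which the kernel is a Borcherds product. Gritsenko, Poor and Yuen \cite{GPY} showed that Borcherds products are a rich source of paramodular forms. When $n=1$, Theorem \ref{main} comes down to the Rankin--Selberg method and is close in spirit to the theorem of Raum and Xia \cite{RX} on products of Eisenstein series. The integral that we unfold for general $n$ is that of Ginzburg, Piatetski-Shapiro and Rallis \cite{GPSR}.

Nonvanishing theorems for such kernels are usually deduced from an inner product formula. We do not use one. A local irreducibility statement shows that many Klingen Eisenstein series are pullbacks of $\Phi$. By increasing the level we then isolate one orbit of a subgroup in such a series, a device which goes back to Burger, Li and Sarnak \cite{BLS}. We use it first to prove, by induction on the rank, that the boundary values of $\Phi$ contain all functions on small definite orthogonal groups. We use it a second time to produce Poincar\'e series.

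Section 2 introduces the adelic setting and the pullbacks of singular forms. Section 3 contains the local lemma, and section 4 applies it to Eisenstein series. The spanning theorem is proved in section 5 and the correspondence in section 6. Section 7 gives two examples.

\section{Singular modular forms}

\subsection{Modular forms} Let $(V,Q)$ be a rational quadratic space of signature $(2,\ell)$, with bilinear form $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. The cone
$$\cD_V=\{Z\in V\otimes\C:\ Q(Z)=0,\ \langle Z,\overline Z\rangle>0\}$$
has two components. To treat all levels together, we let $M_k(V)$ be the space of functions $F:\cD_V\times\Or(V)(\Af)\to\C$ which are holomorphic (also at the cusps) and homogeneous of degree $-k$ in $Z$, are right-invariant under some compact open subgroup, and satisfy
$$F(\gamma Z,\gamma g)=F(Z,g),\qquad\gamma\in\Or(V)(\Q).$$
The group $\Or(V)(\Af)$ acts by right translation. The subspace $S_k(V)$ of cusp forms is admissible and unitary, hence semisimple.

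A \emph{congruence subgroup} of $\Or^+(L)$ is one which contains all elements acting trivially on $L/ML$, for some $M$. The classical modular forms for congruence subgroups are exactly the restrictions of the functions $F(\cdot,1)$ to one component of $\cD_V$, and likewise for cusp forms.

Suppose $V=\Q e\oplus\Q e'\oplus V_0$, where $e,e'$ is a hyperbolic pair orthogonal to $V_0$. We use tube coordinates $Z=e'+z-Q(z)e$, and regard the translations $z\mapsto z+x$, $x\in V_0$, as elements of $\Or(V)$. Put $\be(x)=e^{2\pi ix}$. Fourier expansions are written
$$F(Z,g)=\sum_{\lambda\in V_0,\ Q(\lambda)\ge0}c_F(\lambda,g)\,\bq^\lambda,\qquad \bq^\lambda=\langle Z,e\rangle^{-k}\,\be\big(\langle Z,\lambda\rangle/\langle Z,e\rangle\big).$$
For $\lambda\ne0$ we set $\bq^\lambda=0$ on the component where $\mathrm{im}\langle z,\lambda\rangle<0$. The term $\lambda=0$ will always vanish for us.

If $J$ is an isotropic plane containing $e$, the \emph{boundary value} $F_J$ is the sum of the terms with $\lambda\in J$. It is the constant term of $F$ along the parabolic subgroup $P_J$ stabilizing $J$, so it does not depend on $e$. It depends on $Z$ only through the linear form $\langle Z,\cdot\rangle$ on $J$.

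For a negative definite space $W$ we write $[\Or(W)]=\Or(W)(\Q)\backslash\Or(W)(\Af)$. This is compact. The space $\cA(W)$ of locally constant functions on it is admissible and unitary.

\subsection{Boundary values} From now on $V=\II_{2,2k+2}\otimes\Q$ with $4\mid k$, and $\Phi\ne0$ is a modular form of weight $k$ and character $\det$ for $\Or^+(\II_{2,2k+2})$. Since the weight is singular, $\Phi$ is annihilated by the Laplace operator in any system of tube coordinates, and its Fourier coefficients are supported on isotropic vectors (\cite{B}; see also \cite{W}, section 2).

Extend $\Phi$ to both components so that $\Phi(\gamma Z)=\det(\gamma)\Phi(Z)$ for all $\gamma\in\Or(\II_{2,2k+2})$. The lattice is unique in its genus, so we obtain an element of $M_k(V)$ by setting
$$\Phi(Z,\gamma u)=\det(u_2)\,\Phi(\gamma^{-1}Z),\qquad\gamma\in\Or(V)(\Q),\quad u=(u_p)\in\Or(\II_{2,2k+2}\otimes\widehat\Z).$$
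Let $\Pi\subseteq M_k(V)$ be the span of its translates. For $\Phi'\in\Pi$, each function $\Phi'(\cdot,g)$ is a linear combination of the functions $\Phi\circ\gamma$ with $\gamma\in\Or(V)(\Q)$.

Let $J$ be an isotropic plane with basis $e_1,e_2$. A normalized eigenform $f\in S_k(\mathrm{SL}_2(\Z))$ defines in the usual way a function $\varphi_f$ on $\cD_V\times\GL(J)(\Af)$ with
$$\varphi_f(Z,1)=\langle Z,e_1\rangle^{-k}f\big(\pm\langle Z,e_2\rangle/\langle Z,e_1\rangle\big),$$
the sign being chosen so that the argument is in the upper half-plane. Its translates span an irreducible representation $\pi_f$ of $\GL(J)(\Af)$, on which a scalar $t$ acts by $|t|^k$. The $\pi_f$ are pairwise non-isomorphic.

\begin{lem}\label{boundary}
Let $W\subseteq V$ be negative definite and orthogonal to $J$. The restrictions of the boundary values $\Phi'_J$, $\Phi'\in\Pi$, to $\GL(J)(\Af)\times\Or(W)(\Af)$ form a space
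$$B(W)=\bigoplus_f\pi_f\otimes\Sigma_f(W),$$
where each $\Sigma_f(W)$ is a subrepresentation of $\cA(W)$.
\end{lem}

\begin{proof}
The lattice $\II_{1,2k+1}$ admits a reflection, so the constant term of $\Phi$ equals its own negative and is zero. Hence the classical boundary values of $\Phi$ are cusp forms of level one. By the Iwasawa decomposition, $B(W)\subseteq\bigoplus_f\pi_f\otimes\cA(W)$. It is a subrepresentation, so it has the stated form.
\end{proof}

Put $\Sigma(W)=\sum_f\Sigma_f(W)$. This is the span of the functions $o\mapsto\Phi'_J(Z,o)$. By Witt's theorem it does not depend on the choice of $J\subseteq W^\perp$. If $W^-\subseteq W$, then $\Sigma(W^-)$ consists of the restrictions of the functions in $\Sigma(W)$.

\subsection{Higher pullbacks} Let $V=V_1\oplus V_2$, where $V_1$ has signature $(2,n)$ and $V_2$ is negative definite. Suppose for the moment that $e,e'\in V_1$. For $v\in V_2\otimes\C$, the $N^{\text{th}}$ pullback of \cite{W} in the direction $v$ is the differential operator, followed by restriction to $\cD_{V_1}$, which acts on exponentials by
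\begin{equation}\label{symbol}
P_N\,\bq^{\lambda+\mu}=G_N^{k-n/2}\big(\langle\mu,v\rangle,-Q(\lambda)Q(v)\big)\,\bq^\lambda,\qquad\lambda\in V_1\cap V_0,\ \mu\in V_2.
\end{equation}
Here $G_N^s(x,y)$ is a Gegenbauer polynomial. For $s>0$ it is a nonzero multiple of the coefficient of $t^N$ in $(1-xt+yt^2)^{-s}$.

By \cite{W}, Theorem 3.5 and the proof of Corollary 3.6, $P_N$ carries holomorphic functions of weight $k$ to functions of weight $k+N$ and commutes with the identity component of $\Or(V_1)(\R)$. It visibly commutes with the linear isometries of the tube coordinates on $V_1$, hence with all of $\Or(V_1)(\R)$. Only real coordinates are needed to define it, so $V_1$ may also be anisotropic. We obtain equivariant maps $P_N:M_k(V)\to M_{k+N}(V_1)$, whose values are cusp forms when $N\ge1$.

On singular forms we have $-Q(\lambda)=Q(\mu)$, and $k-n/2=\frac12\dim V_2-1$. The coefficient in \eqref{symbol} is then the zonal harmonic of degree $N$ in $\mu$. The zonal harmonics span the space $\cH_N(V_2)$ of harmonic polynomials of degree $N$. The span of the $N^{\text{th}}$ pullbacks of $\Pi$ is therefore
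$$\cP_N(V_1)=\mathrm{span}\{\,p(\partial)\Phi'|_{V_1}:\ p\in\cH_N(V_2),\ \Phi'\in\Pi\,\}\subseteq M_{k+N}(V_1),$$
where $p(\partial)$ multiplies $\bq^{\lambda+\mu}$ by $p(\mu)$. This space is stable under $\Or(V_1)(\Af)$.

\section{Induced representations}

In this section we work over $\Q_p$. We use the notation $\times$ and $\rtimes$ for normalized parabolic induction on general linear and orthogonal groups, as in \cite{MT}. Put $\nu=|\cdot|_p$. The \emph{exponent} $e(\eta)$ of a character $\eta$ of $\Q_p^\times$ is defined by $|\eta|=\nu^{e(\eta)}$.

Let $W$ be a quadratic space of dimension $b\ge0$. Every irreducible representation $\sigma$ of $\Or(W)$ has an embedding
\begin{equation}\label{support}
\sigma\hookrightarrow\rho_1\times\dots\times\rho_m\rtimes\sigma_0.
\end{equation}
Here the $\rho_i$ and $\sigma_0$ are irreducible and cuspidal, and $\sigma_0$ belongs to a space of dimension $b_0$ which is not a hyperbolic plane. We need three standard facts.

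\begin{enumerate}
\item[(a)] If $\sigma$ is unitary and embeds in $\eta_1\times\dots\times\eta_d\rtimes\sigma'$ with characters $\eta_i$, then $\sum_ie(\eta_i)\ge-d(b-d-1)/2$. This expresses the boundedness of its matrix coefficients (\cite{Ca}, section 4).
\item[(b)] If $\eta$ is a character, then $\eta\times\rho_i\cong\rho_i\times\eta$, unless $\rho_i$ is a character with $|e(\eta)-e(\rho_i)|=1$ \cite{BZ}.
\item[(c)] If $|e(\eta)|>b_0/2$, then $\eta\rtimes\sigma_0\cong\eta^{-1}\rtimes\sigma_0$. Indeed, by \cite{Si} the corresponding families for the special orthogonal group have at most one positive point of reducibility, and this is the end of a complementary series. By (a) it is at most $b_0/2$. Beyond it the standard intertwining operator is bijective.
\end{enumerate}

Bounds of the following kind are due to Tadi\'c \cite{T}. We include a proof of the version that we need.

\begin{lem}\label{exponent}
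If $\sigma$ is unitary, then every character $\rho_i$ in \eqref{support} satisfies $|e(\rho_i)|\le(b-1)/2$.
\end{lem}

\begin{proof}
List the numbers $|e(\rho_i)|$, for those $\rho_i$ which are characters, as $a_1\ge a_2\ge\cdots$. Let $d$ be maximal such that $a_i-a_{i+1}\le1$ for all $i<d$. Call the characters belonging to $a_1,\dots,a_d$ \emph{large}. We have $b_0+2d\le b$. If $a_d\le(b_0+1)/2$, then $a_1\le a_d+d-1\le(b-1)/2$.

Otherwise (c) applies to every large character. By (b), a large character commutes with every $\rho_i$ which is not large, and with every large character whose exponent has the opposite sign. Move the rightmost large character of positive exponent to the right end and invert it. Repeat until all large characters have negative exponent, and then move them to the left end. Now (a) gives
$$\frac{d(b-d-1)}2\ge a_1+\dots+a_d\ge da_1-\frac{d(d-1)}2,$$
so $a_1\le(b-2)/2$.
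\end{proof}

\begin{lem}\label{irred}
Let $\sigma$ be irreducible and unitary, let $\chi_1,\chi_2$ be unitary characters, and let $s>(b+1)/2$. Put $\eta_i=\chi_i\nu^s$ and $\tau=\eta_1\times\eta_2$. Then $I=\tau\rtimes\sigma$ is irreducible and not unitary, and it determines $\tau$ and $\sigma$.
\end{lem}

\begin{proof}
Consider the Jacquet module of $I$ for the Levi subgroup $\GL_2\times\Or(W)$. By Lemma \ref{exponent} and the geometric lemma (\cite{MT}, section 1), it has exactly one composition factor whose $\GL_2$-part is supported on two characters of exponent less than $-(b+1)/2$. This factor is $\tau^\vee\otimes\sigma$. In particular $I$ determines $\tau$ and $\sigma$.

By Frobenius reciprocity for $I^\vee$ and Casselman's duality, $\tau^\vee\otimes\sigma$ occurs in the Jacquet module of every irreducible quotient of $I$. On the other hand, $s$ exceeds every exponent in Lemma \ref{exponent} by more than $1$, and $2s>1$. So (b) and (c) give
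$$I\hookrightarrow\eta_1\times\eta_2\times\rho_1\times\dots\times\rho_m\rtimes\sigma_0\cong\eta_2^{-1}\times\eta_1^{-1}\times\rho_1\times\dots\times\rho_m\rtimes\sigma_0.$$
Hence $\tau^\vee\otimes\sigma$ also occurs in the Jacquet module of every irreducible subrepresentation. If $I$ were reducible it would occur twice. Finally, this embedding has $e(\eta_1^{-1})+e(\eta_2^{-1})<-(b+1)$, so $I$ is not unitary by (a), applied in dimension $b+4$.
\end{proof}

\section{Eisenstein series as pullbacks}

Let $V'\subseteq V$ be the orthogonal sum of two hyperbolic planes and a negative definite space $W$ of dimension $b$. Assume throughout this section that
\begin{equation}\label{range}
k>2b+2.
\end{equation}
Let $J\subseteq V'$ be an isotropic plane orthogonal to $W$, and let $P$ be its stabilizer in $G=\Or(V')$. The Levi factor of $P$ is $\GL(J)\times\Or(W)$ and its modulus character is $|\det|^{b+1}$.

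We regard elements $\xi$ of $\bigoplus_f\pi_f\otimes\cA(W)$ as functions on $\cD_{V'}\times P(\Af)$. For a subrepresentation $B$, let $\Ind B$ be the space of smooth functions $\phi$ on $\cD_{V'}\times G(\Af)$ such that $(Z,x)\mapsto\phi(Z,xg)$, $x\in P(\Af)$, belongs to $B$ for every $g$. Condition \eqref{range} is Godement's criterion for the Klingen Eisenstein series
$$E(\phi)(Z,g)=\sum_{\gamma\in P(\Q)\backslash G(\Q)}\phi(\gamma Z,\gamma g).$$
Thus this series converges absolutely and locally uniformly. It defines an element of $M_k(V')$ with $E(\phi)_J=\phi$.

\begin{prop}\label{eis}
For every $\phi\in\Ind B(W)$, the series $E(\phi)$ lies in $\cP_0(V')$.
\end{prop}

\begin{proof}
By Deligne's theorem the local components of $\pi_f$ are $\chi_1\nu^{k/2}\times\chi_2\nu^{k/2}$ with $\chi_1,\chi_2$ unitary. Let $\sigma\subseteq\cA(W)$ be irreducible. The local components of $\Ind(\pi_f\otimes\sigma)$ are those of Lemma \ref{irred}, with $s=(k-b-1)/2>(b+1)/2$. So $\Ind(\pi_f\otimes\sigma)$ is irreducible, is not unitary, and determines $\pi_f\otimes\sigma$.

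It follows that every subrepresentation of $\Ind B(W)$ has the form $\Ind B$ with $B\subseteq B(W)$. Apply this to the image of
$$\cP_0(V')\longrightarrow\Ind B(W),\qquad F\longmapsto F_J.$$
Restricting to $P(\Af)$ shows that $B=B(W)$, so the map is onto.

For $F\in\cP_0(V')$, the difference $F-E(F_J)$ is a cusp form. This induces an equivariant map
$$\Ind B(W)\longrightarrow S_k(V')/\big(S_k(V')\cap\cP_0(V')\big).$$
All constituents of the target are unitary and no constituent of the source is. So the map is zero, and $E(F_J)\in\cP_0(V')$.
\end{proof}

Next we isolate one orbit in these series. Let $H\subseteq G$ be an algebraic subgroup over $\Q$ and put $R=H\cap P$. We say that $H$ is \emph{admissible for $J$} if every rational plane in $H(\Af)J$ lies in $H(\Q)J$.

Let $U\subseteq H(\Af)$ be a compact open subgroup and let $\xi\in B(W)$ be fixed by $R(\Af)\cap U$. Define $\tilde\xi$ on $\cD_{V'}\times H(\Af)$ by $\tilde\xi(Z,ru)=\xi(Z,r)$ for $r\in R(\Af)$ and $u\in U$, and by $\tilde\xi=0$ outside $R(\Af)U$. Put
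$$\Psi_\xi(Z,h)=\sum_{\gamma\in R(\Q)\backslash H(\Q)}\tilde\xi(\gamma Z,\gamma h).$$

\begin{lem}\label{orbit}
Suppose $H$ is admissible for $J$. There are $U$-invariant forms $F_j\in\cP_0(V')$ such that $F_j(\cdot,h)\to\Psi_\xi(\cdot,h)$ locally uniformly on $\cD_{V'}$, for every $h\in H(\Af)$. The boundary value $(F_j)_J$ is supported on $P(\Af)K_j$, where the $K_j$ are compact open subgroups of $G(\Af)$ decreasing to $U$.
\end{lem}

\begin{proof}
Choose a lattice in $V'$ which is stable under $U$. Let $K_j$ be the product of $U$ with its principal congruence subgroup of level $j!$. Then $\bigcap_jK_j=U$. The stabilizer of $\xi$ is open, so by compactness it contains $P(\Af)\cap K_j$ for large $j$.

For these $j$, define $\phi_j\in\Ind B(W)$ by $\phi_j(Z,xy)=\xi(Z,x)$ for $x\in P(\Af)$ and $y\in K_j$, and by $\phi_j=0$ outside $P(\Af)K_j$. Then $F_j=E(\phi_j)$ lies in $\cP_0(V')$ by Proposition \ref{eis}.

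The series for $F_j(Z,h)$ are decreasing subseries of a fixed series which converges absolutely and locally uniformly. They therefore converge to the sum over those $\gamma$ with $\gamma h\in\bigcap_jP(\Af)K_j=P(\Af)U$. For such $\gamma$ the plane $\gamma^{-1}J$ lies in $H(\Af)J$, so $\gamma\in P(\Q)H(\Q)$. The limit is $\Psi_\xi(Z,h)$.
\end{proof}

\section{The span of the higher pullbacks}

\subsection{Definite groups} Proposition \ref{eis} is only useful if $\Sigma(W)$ is large. We show that it is as large as possible, by feeding the Fourier coefficients of the Eisenstein series back into it.

\begin{lem}\label{feedback}
Let $V'=\Q e\oplus\Q e'\oplus V_0'\subseteq V$ with $V_0'$ Lorentzian. Let $W\subseteq V_0'$ be negative definite, and let $\lambda\in V_0'$ be a vector of positive norm orthogonal to $W$. If $F\in\cP_0(V')$, then $o\mapsto c_F(\lambda,o)$ belongs to $\Sigma(W)$.
\end{lem}

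\begin{proof}
If $F$ is the restriction of $\Phi'$, then $c_F(\lambda,o)=\sum_\mu c_{\Phi'}(\lambda+\mu,o)$. Here $\mu$ runs through the finitely many vectors of norm $-Q(\lambda)$ in a lattice of $(V')^\perp$ which does not depend on $o$. Each term is a Fourier coefficient of the boundary value of $\Phi'$ at the plane $\Q e+\Q(\lambda+\mu)$, and this plane is orthogonal to $W$.
\end{proof}

\begin{prop}\label{definite}
Let $W\subseteq V$ be negative definite of dimension $b$, where $k>2b+2$. Then $\Sigma(W)=\cA(W)$.
\end{prop}

\begin{proof}
Note that $W^\perp$ has Witt index two, because its dimension is at least $7$. We use induction on $b$, the case $b=0$ being the statement that $\Phi\neq0$. Let $\eta\in\cA(W)$ be orthogonal to $\Sigma(W)$. As the orthogonal complement is stable under translation, it suffices to show that $\eta(1)=0$.

Choose $V'=\Q e\oplus\Q e'\oplus V_0'\subseteq V$, where $V_0'$ is the sum of $W$ and a hyperbolic plane. Choose an isotropic vector $\mu\in V_0'$ whose component in $W$ is nonzero. Its component in the hyperbolic plane has positive norm. Let $\lambda$ be the multiple of that component with $\langle\lambda,\mu\rangle=1$. Put
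$$W^-=W\cap\mu^\perp,\qquad J=\Q e'+\Q\mu.$$
Thus $\dim W^-=b-1$. Choose an isotropic $\mu'\in V_0'$ orthogonal to $W^-$ with $\langle\mu,\mu'\rangle=1$. Let $W_1\supseteq W^-$ be the orthogonal complement of $\mu,\mu'$ in $V_0'$. We apply section 4 to $J$ and $W_1$.

Let $H=V_0'\rtimes\Or(W)$, where $V_0'$ acts by translations. An isotropic plane which is not orthogonal to $e$ is a translate of $\Q e'+\Q\tilde\mu$ for a unique isotropic line $\Q\tilde\mu\subseteq V_0'$. Suppose the plane lies in $H(\Af)J$. Then $\tilde\mu$ can be scaled to have the same component in the hyperbolic plane as $\mu$, and $\tilde\mu\in\Or(W)(\Q)\mu$ by Witt's theorem. So $H$ is admissible for $J$. The stabilizer $R$ is the product of $\Or(W^-)$ with the translations along $\mu$.

Take $\xi=\varphi_f\otimes\sigma$ with $\sigma\in\Sigma_f(W_1)$, using the basis $\mu,e'$ of $J$. Choose $U$ so small that it fixes $\eta$ and the character of $V_0'\otimes\Af$ defined by $\lambda$, and that $R(\Af)\cap U$ fixes $\xi$. By Lemmas \ref{orbit} and \ref{feedback},
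\begin{equation}\label{vanish}
\int_{[\Or(W)]}c_{\Psi_\xi}(\lambda,o)\,\overline{\eta(o)}\,do=0.
\end{equation}

The left side is an integral of $\Psi_\xi$ over the compact quotient $H(\Q)\backslash H(\mathbb A)$, and we unfold it. Write $z=z_1\mu'+z_2\mu+\zeta$ with $\zeta\in W_1\otimes\C$, and $\lambda=\mu'+a\mu+\lambda_1$ with $\lambda_1\in W_1$. On the component where $\mathrm{im}(z_1)>0$,
$$\varphi_f(Z,1)=z_1^{-k}f\big(z_2+Q(\zeta)/z_1\big).$$
Integration along $\mu$ picks out the first Fourier coefficient of $f$. Since $\Or(W)(\R)$ fixes $\lambda$, the left side of \eqref{vanish} is a positive multiple of $C\int_{[\Or(W^-)]}\sigma\overline\eta$, where
$$C=\iint z_1^{-k}\,\be\big(Q(\zeta)/z_1-\langle\lambda_1,\zeta\rangle-az_1\big)\,d\zeta\,dz_1$$
and the integration is over real parts. The integral in $\zeta$ is Gaussian. Completing the square and using $a+Q(\lambda_1)=Q(\lambda)$, we find that $C$ is a nonzero multiple of
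$$\int(z_1/i)^{b/2-k}\,\be(-Q(\lambda)z_1)\,dz_1=\frac{(2\pi)^{k-b/2}}{\Gamma(k-b/2)}\,Q(\lambda)^{k-b/2-1}\ne0.$$

Hence the restriction of $\eta$ to $[\Or(W^-)]$ is orthogonal to the restrictions of all $\Sigma_f(W_1)$. These span $\Sigma(W^-)$, which equals $\cA(W^-)$ by induction. So $\eta(1)=0$.
\end{proof}

\subsection{Cusp forms}

\begin{thm}\label{main}
Let $\Phi\neq0$ be a modular form of singular weight $k$ and character $\det$ on $\II_{2,2k+2}$. Let $L$ be a lattice of signature $(2,n)$ with $1\le n<k/2$, and let $N\ge0$. Then every cusp form of weight $k+N$ for a congruence subgroup of $\Or^+(L)$ is a linear combination of $N^{\text{th}}$ pullbacks of $\Phi$ along isometric embeddings $L\to\II_{2,2k+2}\otimes\Q$.

In particular, for $n\le5$ the higher pullbacks of $\Phi_{12}$ span all cusp forms of all levels and all weights $\ge12$.
\end{thm}

\begin{proof}
By the Hasse--Minkowski theorem $V_1=L\otimes\Q$ embeds in $V$, and $V_1^\perp$ represents every negative rational number. We will prove that
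\begin{equation}\label{adelic}
S_{k+N}(V_1)\subseteq\cP_N(V_1).
\end{equation}
The theorem follows by evaluating at $g=1$, because a pullback of $\Phi\circ\gamma$ to $V_1$ is a pullback of $\Phi$ along $\gamma|_{V_1}$.

Suppose first that $V_1=\Q e\oplus\Q e'\oplus V_0$ is isotropic. If \eqref{adelic} fails, there is a cusp form $F\ne0$ orthogonal to $\cP_N(V_1)\cap S_{k+N}(V_1)$. After a translation we may assume that $c_F(\lambda,1)\ne0$ for some $\lambda\in V_0$ of positive norm.

\emph{Step 1: the orbit.} Choose $u\in V_1^\perp$ with $Q(u)=-Q(\lambda)$, and put
$$V'=V_1\oplus\Q u,\qquad w=\lambda+u,\qquad J=\Q e+\Q w,\qquad W=V_0\cap\lambda^\perp.$$
Then $\dim W=n-1$, so \eqref{range} holds. Let $H=\Or(V_1)$. An isotropic plane of $V'$ which is not contained in $V_1$ has a basis $\tilde e,\tilde\lambda+u$ with $\tilde e,\tilde\lambda\in V_1$. By Witt's theorem these planes form one orbit under $H(\Q)$. So $H$ is admissible for $J$.

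The stabilizer is $R=V_0\rtimes(T\times\Or(W))$, where $t\in T=\GL_1$ acts by $e\mapsto te$, $e'\mapsto t^{-1}e'$. The translation by $x\in V_0$ acts on $J$ by $w\mapsto w-\langle x,\lambda\rangle e$.

Let $U$ and $\xi$ be as in Lemma \ref{orbit}, and let $P_N$ be the pullback from $V'$ to $V_1$ in the direction $u$. The forms $P_NF_j$ lie in $\cP_N(V_1)$. They are cusp forms if $N\ge1$. They are also cusp forms if $N=0$ and $j$ is large. Indeed, no plane in $K_jJ$ is then orthogonal to $u$, so the boundary values of $F_j(\cdot,h)$, $h\in H(\Af)$, vanish at all planes contained in $V_1$. The space of $U$-invariant cusp forms is finite-dimensional, so in the limit
\begin{equation}\label{limit}
P_N\Psi_\xi\in\cP_N(V_1)\cap S_{k+N}(V_1).
\end{equation}

\emph{Step 2: the vector $\xi$.} By Proposition \ref{definite} there are $f=\sum a(m)q^m$ and $\sigma\in\Sigma_f(W)$ with
\begin{equation}\label{bessel}
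\int_{[\Or(W)]}\sigma(o)\,\overline{c_F(\lambda,o)}\,do\ne0.
\end{equation}
Let $U$ be a principal congruence subgroup for a lattice adapted to $V_1=\Q e\oplus\Q e'\oplus\Q\lambda\oplus W$. Take it so small that $U$ fixes $F$, that $U\cap\Or(W)(\Af)$ fixes $\sigma$, and that $\langle x,\lambda\rangle\in\widehat\Z$ for all translations $x\in U$. Write $U\cap T(\Af)=\prod_pT_p$.

For $\varphi\in\pi_f$ and $t\in T(\Af)$, let $\kappa_\varphi(t)$ be the coefficient of $\bq^w$ in $\varphi(\cdot,t)$. This is the Kirillov model of $\pi_f$. For the basis $e,w$ of $J$, the function $\kappa^0=\prod_p\kappa_p^0$ attached to $\varphi_f$ equals $m^{-k}a(m)$ on $m\widehat\Z^\times$ for $m=1,2,\dots$, and vanishes elsewhere.

Each local Kirillov model contains all compactly supported locally constant functions. So for a finite set $S$ of primes containing the divisors of the level of $U$, there is $\varphi_S\in\pi_f$ whose Kirillov function is
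$$\kappa_S=\prod_{p\in S}1_{T_p}\prod_{p\notin S}\kappa_p^0.$$
The vector $\xi=\varphi_S\otimes\sigma\in B(W)$ is fixed by $R(\Af)\cap U$, and $|\kappa_S|\le|\kappa^0|$.

\emph{Step 3: unfolding.} The Fourier expansion of $\varphi_S$ is the sum of the $T(\Q)$-translates of its $\bq^w$-term. Therefore $\Psi_\xi$ is a Poincar\'e series over $(V_0\rtimes\Or(W))(\Q)\backslash H(\Q)$. By \eqref{symbol},
$$P_N\bq^w=G_N^{k-n/2}\big(2Q(u),Q(u)^2\big)\,\bq^\lambda.$$
This constant is nonzero, because the generating function specializes to $(1-Q(u)t)^{n-2k}$. Unfolding now shows that the Petersson product of $P_N\Psi_\xi$ with $F$ is a nonzero multiple of
\begin{equation}\label{unfolded}
\int e^{-4\pi\langle\lambda,y\rangle}Q(y)^{k+N-n}\,dy\ \cdot\int_{\Af^\times}\int_{[\Or(W)]}\kappa_S(t)\,\sigma(o)\,\overline{c_F(\lambda,to)}\,|t|^{-n}\,do\,d^\times t,
\end{equation}
where $y$ runs through the positive cone containing $\lambda$.

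To justify the unfolding, recall that the invariant norm of $F$ is bounded. The unfolded integral is therefore majorized by a multiple of
$$\int e^{-2\pi\langle\lambda,y\rangle}Q(y)^{(k+N)/2-n}\,dy\ \cdot\sum_{m\ge1}|a(m)|\,m^{n-k}.$$
Since $k$ is even we have $k\ge2n+2$. The integral converges, and so does the sum because $a(m)=O(m^{(k-1)/2+\varepsilon})$.

By \eqref{limit}, the expression \eqref{unfolded} is zero for every $S$. As $S$ increases, $\kappa_S$ converges pointwise to the characteristic function of $\prod_pT_p$. By dominated convergence the second factor of \eqref{unfolded} tends to a positive multiple of \eqref{bessel}. This contradiction proves \eqref{adelic} for isotropic $V_1$.

\emph{Step 4: anisotropic spaces.} If $V_1$ is anisotropic then $n\le2$. Choose $u\in V_1^\perp$ such that $V_1^+=V_1\oplus\Q u$ is isotropic. We have $k\ge12$ by Lemma \ref{boundary}, so \eqref{adelic} holds for $V_1^+$. A harmonic polynomial on $(V_1^+)^\perp$ is also harmonic on $V_1^\perp$, so restriction maps $\cP_N(V_1^+)$ into $\cP_N(V_1)$. It remains to see that every cusp form on $V_1$ is the restriction of a cusp form on $V_1^+$.

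Let $U\subseteq\Or(V_1)(\Af)$ be compact open and let $Z_0\in\cD_{V_1}$. Put $\beta(Z)=\langle Z,\overline{Z_0}\rangle^{-k-N}$ on the component containing $Z_0$, and $\beta=0$ on the other. The series
$$\sum_{\gamma\in\Or(V_1)(\Q)}\beta(\gamma Z)\,1_U(\gamma h)$$
are reproducing kernels, so they and their translates span $S_{k+N}(V_1)$. Form the same series for $\Or(V_1^+)$, with $U$ replaced by compact open subgroups $K_j$ decreasing to $U$. They converge absolutely because $k+N>2n$, and they are cusp forms. As in Lemma \ref{orbit}, their restrictions converge to the series above. These restrictions lie in the finite-dimensional space of $U$-invariant forms, so their limit is again a restriction.
\end{proof}

For $4\mid k$, M\"uller and Scheithauer attach to each eigenform in $S_k(\mathrm{SL}_2(\Z))$ a nonzero holomorphic Eisenstein series of weight $k$ and character $\det$ on $\II_{2,2k+2}$ (\cite{MS}, Theorem 5.20). We use their result only in the following corollary.

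\begin{cor}\label{alln}
For every $n\ge1$ there is a modular form of singular weight and level one whose higher pullbacks span all cusp forms of weight at least $\max(12,2n+4)$, for all lattices of signature $(2,n)$ and all congruence subgroups.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with the least $k\ge12$ such that $4\mid k$ and $k>2n$.
\end{proof}

\begin{rem}
The individual pullbacks in Theorem \ref{main} may have higher level than the form that they represent, and our proof does not bound this level. Rational embeddings cannot be replaced by integral ones: if $L$ contains a root, then every pullback along an integral embedding vanishes on the mirror of that root.
\end{rem}

\section{Higher pullbacks and Hecke eigenforms}

In this section $\Phi=\Phi_{12}$, and $V=V_1\oplus V_2$ with $V_1$ of signature $(2,n)$, $1\le n\le25$. Let $\cA_N(V_2)$ be the space of locally constant functions $\sigma:\Or(V_2)(\Af)\to\cH_N(V_2)$ which are equivariant under $\Or(V_2)(\Q)$. These are the automorphic forms with harmonic coefficients on the compact group $\Or(26-n)$. For $\Phi'\in\Pi$ define $\theta_{\Phi'}(\sigma)\in M_{12+N}(V_1)$ by
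$$\theta_{\Phi'}(\sigma)(Z,h)=\int_{[\Or(V_2)]}\big(\sigma(o)(\partial)\,\Phi'\big)(Z,ho)\,do.$$
This is a finite sum of $N^{\text{th}}$ pullbacks.

\begin{defn}
Irreducible subrepresentations $\pi_1\subseteq S_{12+N}(V_1)$ and $\pi_2\subseteq\cA_N(V_2)$ \emph{correspond} if $\theta_{\Phi'}(\pi_2)$ is not orthogonal to $\pi_1$ for some $\Phi'\in\Pi$.
\end{defn}

We write $L(s,\pi_i)$ for the standard $L$-functions, and we normalize these and $L(s,\Delta)$ to have center $1/2$. Put
$$\Lambda_r(s)=\prod_{i=1}^rL\Big(s+\frac{r+1}2-i,\Delta\Big).$$

\begin{thm}\label{hecke}
(i) If $\pi_1$ and $\pi_2$ correspond then, up to finitely many Euler factors,
$$L(s,\pi_1)=L(s,\pi_2)\,\Lambda_{n-12}(s)\quad\text{if }n\ge12,\qquad L(s,\pi_2)=L(s,\pi_1)\,\Lambda_{12-n}(s)\quad\text{if }n\le12.$$
(ii) If $n\le5$, then every $\pi_1$ corresponds to some $\pi_2$. \\
(iii) If $n\ge21$ and $N\ge1$, then every $\pi_2$ corresponds to some $\pi_1$.
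\end{thm}

\begin{proof}
(i) We first identify the local components of $\Pi$. Let $p$ be odd, and let $\chi$ be an unramified unitary character such that $\chi(p)^{\pm1}$ are the Satake parameters of $\Delta$.

A singular form is determined by its boundary values. The boundary value of $\Phi_{12}$ is $\Delta\otimes v$, where $v$ is a function on the genus of Niemeier lattices which transforms by $\det$. Such a function is supported on the only class without reflections, that of the Leech lattice, so it is a Hecke eigenfunction. Its standard parameter is $\Delta_{11}[12]$ (\cite{CL}, chapter 7). This means that its Satake parameters at $p$ are $\chi(p)^{\pm1}p^j$ with $j=-\frac{11}2,-\frac92,\dots,\frac{11}2$.

Thus the local component $\Pi_p$ is generated by the spherical vector of $\chi\nu^{-13/2}\times\chi^{-1}\nu^{-13/2}\rtimes v_p$, where $v_p$ is the irreducible spherical representation with these parameters. This induced representation embeds in an unramified principal series with antidominant exponents, and there the spherical vector generates an irreducible subrepresentation. So $\Pi_p$ is the irreducible spherical representation with parameters $\chi(p)^{\pm1}p^j$, $j=-\frac{13}2,\dots,\frac{13}2$. It is therefore a direct summand of the unitary representation
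$$I(\chi)=(\chi\circ{\det}_{\GL_{14}})\rtimes1,$$
which is realized on the variety of maximal isotropic subspaces $X\subseteq V\otimes\Q_p$.

If $\pi_1$ and $\pi_2$ correspond, we get a nonzero map $I(\chi)\to\pi_{1,p}\otimes\pi_{2,p}^\vee$ which is equivariant for $\Or(V_1)\times\Or(V_2)$. We filter $I(\chi)$ by orbits, as in \cite{KR}. An orbit is determined by the dimensions $r_i$ of $X_i=X\cap(V_i\otimes\Q_p)$. The subspace $X$ defines an anti-isometry between the two spaces $X_i^\perp/X_i$, so $r_1-r_2=n-12$. Let $G_*$ be their common orthogonal group and let $Q_i$ be the stabilizer of $X_i$ in $\Or(V_i)$. The subquotient attached to the orbit is the normalized induction
$$\Ind_{Q_1\times Q_2}\Big((\chi\nu^{r_2/2}\circ{\det}_{\GL_{r_1}})\otimes(\chi\nu^{r_1/2}\circ{\det}_{\GL_{r_2}})\otimes C_c^\infty(G_*)\Big).$$

One of these subquotients maps nontrivially to $\pi_{1,p}\otimes\pi_{2,p}^\vee$. The irreducible quotients of $C_c^\infty(G_*)$ have the form $\rho\otimes\rho^\vee$. By second adjointness there is therefore an irreducible $\rho$ such that, for $i=1,2$, the cuspidal support of $\pi_{i,p}$ consists of that of $\rho$ and the characters $(\chi\nu^j)^{\pm1}$ with
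$$j=\frac{r_1+r_2-1}2-a,\qquad0\le a<r_i.$$
The longer of these two lists exceeds the shorter by the values $j=-\frac{r-1}2,\dots,\frac{r-1}2$, where $r=|n-12|$. This gives the identity of Euler factors at every odd $p$ where the spaces $V_i$ and the representations $\pi_i$ are unramified.

(ii) Every pullback $p(\partial)\Phi'|_{V_1}$ is a multiple of some $\theta_{\Phi'}(\sigma)$: take for $\sigma$ the sum of the $\Or(V_2)(\Q)$-translates of $p\cdot1_U$, where $U$ fixes $\Phi'$. So the claim follows from \eqref{adelic}.

(iii) Choose $\sigma\in\pi_2$ and $\mu\in V_2$ with $\sigma(1)(\mu)\ne0$. Write $V_1=\Q e\oplus\Q e'\oplus V_0$, and choose $\lambda\in V_0$ such that $w=\lambda+\mu$ is isotropic. Put $W=V_2\cap\mu^\perp$. By Witt's theorem, the coefficient of $\bq^\lambda$ in $\theta_{\Phi'}(\sigma)(\cdot,1)$ is
$$\int_{\Or(W)(\Q)\backslash\Or(V_2)(\Af)}c_{\Phi'}(w,o)\,\sigma(o)(\mu)\,do.$$
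Translating $\Phi'$ by $x\in V_2\otimes\Af$ multiplies the integrand by the value of an additive character at $\langle o^{-1}\mu,x\rangle$. By averaging over $x$ we can restrict the integral to those $o$ for which $o^{-1}\mu$ lies in an arbitrarily small compact open neighborhood of $\mu$. These regions are compact and decrease to $[\Or(W)]$. For a small enough neighborhood the integral is therefore a positive multiple of
$$\int_{[\Or(W)]}c_{\Phi'}(w,o)\,\sigma(o)(\mu)\,do.$$
The functions $c_{\Phi'}(w,\cdot)$ fill out $\Sigma(W)$. Since $\dim W\le4$, this is $\cA(W)$ by Proposition \ref{definite}. Hence some $\theta_{\Phi'}(\sigma)$ is nonzero, and it is a cusp form because $N\ge1$.
\end{proof}

\begin{rem}
If $n\ge13$, then $r_1\ge1$ for every orbit in the proof of (i), so $\pi_{1,p}$ is not supercuspidal. Cusp forms with a supercuspidal component at $p$ exist in large weight, as one sees from Poincar\'e series of matrix coefficients. They are orthogonal to all pullbacks of $\Phi_{12}$. Some upper bound on $n$ is therefore necessary in Theorem \ref{main}.
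\end{rem}

\section{Special cases}

\begin{ex}
Write $\II_{2,26}$ as the sum of $\II_{2,2}$ and the Leech lattice. Up to sign, the pullback of $\Phi_{12}$ to $\II_{2,2}$ is
$$\Delta(\tau_1)\Delta(\tau_2)\big(j(\tau_1)-j(\tau_2)\big)=E_{12}(\tau_1)\Delta(\tau_2)-\Delta(\tau_1)E_{12}(\tau_2).$$
The right side is a Klingen Eisenstein series, and this is the case $b=0$ of Proposition \ref{eis}. Its higher pullbacks to modular curves are combinations of Rankin--Cohen brackets of translates of $E_{12}$ and $\Delta$ (compare \cite{W}, section 6.1). For $n=1$, the expression \eqref{unfolded} is Rankin's convolution of $F$ with $\Delta$.
\end{ex}

\begin{ex}
Write $\II_{2,26}=\II_{2,18}\oplus E_8(-1)$. Let $p$ be the product of the $120$ positive roots of $E_8$, which is a harmonic polynomial. The pullback $F=p(\partial)\Phi_{12}$ is a nonzero multiple of the quasi-pullback. It has weight $132$, and its divisor consists of simple zeros on the mirrors of the roots.

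Every form with character $\det$ is divisible by $F$, and every anti-invariant polynomial on $E_8$ is divisible by $p$. So both $F$ and $p$ span one-dimensional Hecke modules. By Theorem \ref{hecke}, the standard $L$-function of this Borcherds product factors, up to finitely many Euler factors, as
$$L(s,F)=L(s,p)\prod_{i=1}^6L\big(s+\tfrac72-i,\Delta\big).$$
Here $L(s,p)$ has degree $8$ and is determined by the action of the Kneser neighbor operators of $E_8$ on $p$.
\end{ex}

\end{document}
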